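\documentclass{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\tuchi}{\tilde{\underline{\chi}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Concavified free entropy of arbitrary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the concavified free entropy of Biane and Dabrowski, and Hiai's
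Legendre transform of free pressure, on every trace state, by integrating
Voiculescu's free entropy over the central decomposition. In particular Hiai's
entropy equals Voiculescu's on extremal states, and every state of finite free
entropy is the unique equilibrium state of a single-trace potential. We also
show that free entropy is not strongly subadditive, so that the sum formula for
orbital entropy fails even at finite entropy. For two $\rho$-correlated
semicircular $d$-tuples with $d\geq16$, this formula holds exactly when
$d\rho^2\leq1$.
\end{abstract}

\maketitle

\section{Introduction}
In two or more variables, Voiculescu's microstates free entropy $\chi$ takes the
value $-\infty$ at every trace state which is not extremal \cite{V3}. Two concave
substitutes have been studied. Hiai \cite{Hi} introduced the Legendre transform
$\eta_R$ of a free pressure. Biane and Dabrowski \cite{BD} used random matrices
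whose \emph{mean} distribution is prescribed, and obtained a quantity $\tchi$ with
$\chi\leq\tchi\leq\eta_R$. Their main theorem says that $\tchi=\chi$ on extremal
states. It gives no value at the other states, and they asked whether
$\eta_R=\chi$ on extremal states too. This was known in special cases, such as
free or $R$-diagonal variables, and Hiai recovered $\chi$ in general only from a
pressure involving products of two traces. Even the independence of $\eta_R$ from
the cutoff $R$ was left open in \cite{Hi,HU}.

In this paper we determine both quantities everywhere. If $m_\tau$ is the measure
which decomposes a state $\tau$ into extremal ones, and $\omega$ is a free
ultrafilter on the matrix sizes, then
$$\eta_R(\tau)=\int\chi\,dm_\tau,\qquad
\tchi^\omega(\tau)=\int\chi^\omega\,dm_\tau .$$
The $\limsup$ and $\liminf$ variants of $\tchi$ are the maximum and the infimum
of the second integral over $\omega$. The reason is that the concave envelope of
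$\chi$ is a supremum over all decompositions of $\tau$, and at most one of them
has finite mean entropy. Thus $\eta_R$ and $\tchi^\omega$ are affine, like the mean entropy
of a lattice system. This lets us use convexity methods from statistical
mechanics (see \cite{IP}) to describe all possible sets of equilibrium states.
In particular, every state with $\chi^\omega>-\infty$ is the limit along $\omega$
of a single-trace matrix model. The formula also shows that additivity of
$\tchi^\omega$ amounts to freeness with amalgamation over the center, as was
suggested in \cite[Section 7.1]{BD}.

We then consider the sum formula for orbital free entropy,
\begin{equation}\label{sum}
\chi(\bX_1\cup\ldots\cup\bX_J)=\chi_{orb}(\bX_1;\ldots;\bX_J)
+\chi(\bX_1)+\ldots+\chi(\bX_J).
\end{equation}
Hiai, Miyamoto and Ueda \cite{HMU} proved it for single variables, and the
inequality $\leq$ holds for arbitrary tuples \cite{BD,U1}. Equality is listed in
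\cite{HU} as one of the two major problems of the subject. Ueda \cite{U2} found an
example where it fails because the left hand side is $-\infty$, which leaves the
case of finite entropy. We show that in this case the difference between the two
sides can be arbitrarily large as soon as one tuple has two elements. No other
definition of a monotone orbital entropy can repair this, because $\chi$ is not
strongly subadditive. Finally we find where (\ref{sum}) breaks down in the basic
Gaussian example. For two semicircular $d$-tuples with correlation $\rho$, it
fails if $d\rho^2>1$, and it holds if $d\rho^2\leq1$ and $\rho\leq1/4$.

Two questions are not settled here. The first is the range
$1/4<\rho\leq d^{-1/2}$ in the last statement, which is empty for $d\geq16$. The
second is whether $\chi^\omega$ depends on $\omega$ (see \cite{J2} for a recent
discussion). We only reduce it to the convergence of the free energy of
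single-trace polynomial models.

Sections 2 and 3 fix the notation and list the known results we use. The integral
formula is proved in section 4. After a separation lemma in section 5, we treat
equilibrium states in section 6. Section 7 contains the results on additivity.
The proof of (\ref{sum}) below the threshold needs some preliminaries on vector
fields, given in section 8, and is completed in section 9.

\section{Trace states and their central measures}
Let $\mathcal A=*_{i=1}^nC([-R,R])$ be the universal unital $C^*$-algebra generated
by $n$ self-adjoint elements of norm at most $R$, and let $\cS=\cS^n_R$ be its set
of tracial states, with the weak$^*$ topology. This is a metrizable Choquet
simplex whose extreme points are the factor states. Each $\tau\in\cS$ is therefore
the barycenter of a unique probability measure $m_\tau$ carried by the factor
states. By uniqueness, $m_\tau$ is an affine function of $\tau$ and does not change
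when $R$ is increased. The center of the von Neumann algebra of $\tau$ is
$L^\infty(m_\tau)$, and the center-valued trace of $h\in\mathcal A$ is the function
$\sigma\mapsto\sigma(h)$. Every real continuous affine function on $\cS$ has this
form for some $h\in\mathcal A_{sa}$ \cite{CP}.

We write $H_N$ for the hermitian matrices of size $N$, $H_N^R$ for those of norm at
most $R$, and $\tr=\frac1N\operatorname{Tr}$. A tuple $M\in(H_N^R)^n$ has a
distribution $\tau_M\in\cS$, and a probability measure $\mu$ on $(H_N^R)^n$ has a
mean distribution $\tau_\mu=\int\tau_M\,d\mu(M)$. For $O\subset\cS$ we put
$\Gamma_N(O)=\{M:\tau_M\in O\}$.

\section{Free entropy, its concavification and free pressure}
Let $\Lambda_N$ be Lebesgue measure on $H_N^n$ for the scalar product
$N\sum_i\operatorname{Tr}(M_iM_i')$. This absorbs the usual term $\frac n2\log N$.
We normalize classical entropy and relative entropy by
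$$\Ent_N(\mu)=-\frac1{N^2}\int\log\frac{d\mu}{d\Lambda_N}\,d\mu,\qquad
D(\mu|\nu)=\frac1{N^2}\int\log\frac{d\mu}{d\nu}\,d\mu .$$
For $h\in\mathcal A_{sa}$ let $Z_N(h)=\int_{(H_N^R)^n}e^{-N^2\tau_M(h)}d\Lambda_N(M)$.
With $O$ ranging over the open neighbourhoods of $\tau$ and $\mu$ over the
probability measures on $(H_N^R)^n$, the definitions of \cite{V2,BD,Hi} read
\begin{align*}
\chi(\tau)&=\inf_O\limsup_N N^{-2}\log\Lambda_N(\Gamma_N(O)),\\
\tchi_R(\tau)&=\inf_O\limsup_N\ \sup\{\Ent_N(\mu):\tau_\mu\in O\},\\
\pi_R(h)&=\limsup_N N^{-2}\log Z_N(h),\qquad
\eta_R(\tau)=\inf_{h\in\mathcal A_{sa}}\big(\tau(h)+\pi_R(h)\big).
\end{align*}
An underline indicates that $\limsup$ is replaced by $\liminf$, and a superscript
$\omega$ that it is replaced by the limit along a free ultrafilter. Put
$\kappa=\frac12\log(2\pi e)$. We use the following facts.

\begin{enumerate}
\item[(F1)] The functions $\chi$ and $\chi^\omega$ are upper semi-continuous,
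bounded above on $\cS$, subadditive, and independent of $R$ as long as
$\tau\in\cS^n_R$ \cite{V2}. (The smallest admissible $R$ is reached by scaling and
semi-continuity.) For a semicircular family with covariance matrix $\Sigma$, all
variants of $\chi$ equal $n\kappa+\frac12\log\det\Sigma$.
\item[(F2)] For $n=1$ all the entropies above coincide. They are strictly concave
where finite, and $\chi(X)\leq\kappa+\frac12\log\tau(X^2)$
(\cite{V2,Hi}, \cite[Remark 4.5]{BD}).
\item[(F3)] If $n\geq2$ and $\tau$ is not a factor state, then $\chi(\tau)=-\infty$
\cite{V3}.
\item[(F4)] The function $\tchi_R^\omega$ is concave, upper semi-continuous and at
least $\chi^\omega$ \cite[Proposition 4.3]{BD}.
\item[(F5)] If $\chi^\omega(\bX_1\cup\ldots\cup\bX_J)$ is finite, then it equals
$\sum_j\chi^\omega(\bX_j)$ if and only if the tuples $\bX_j$ are free
\cite[Corollary 7.4]{BD}.
\end{enumerate}

We also need a form of Varadhan's lemma which does not assume that limits exist.

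\begin{lemma}\label{laplace}
For $h\in\mathcal A_{sa}$ and a nonempty closed set $C\subset\cS$,
$$\limsup_N\frac1{N^2}\log\int_{\Gamma_N(C)}e^{-N^2\tau_M(h)}d\Lambda_N
\leq\max_{\sigma\in C}\big(\chi(\sigma)-\sigma(h)\big).$$
Moreover $\pi_R(h)=\max_{\sigma\in\cS}(\chi(\sigma)-\sigma(h))$, and this is finite.
The same holds along $\omega$.
\end{lemma}
\begin{proof}
Let $a$ exceed the maximum over $C$. Each $\sigma\in C$ has a neighbourhood $O$ such
that the integral over $\Gamma_N(O)$ is at most $e^{aN^2}$ for large $N$. Finitely
many of these cover $C$, which proves the inequality. Restricting the integral
$Z_N(h)$ to $\Gamma_N(O)$ and shrinking $O$ to $\sigma$ gives
$\pi_R(h)\geq\chi(\sigma)-\sigma(h)$. The right hand side is finite for a small
semicircular family. The proof along $\omega$ is identical.
\end{proof}

\section{Arbitrary states}
\begin{theorem}\label{main}
Let $n\geq2$ and $\tau\in\cS^n_R$.

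\medskip
{\sl $(1)$ (Ultrafilter variants)}
$$\tchi_R^\omega(\tau)=\eta_R^\omega(\tau)=\int\chi^\omega(\sigma)\,dm_\tau(\sigma).$$

{\sl $(2)$ (Hiai's entropy)}
$$\eta_R(\tau)=\int\chi(\sigma)\,dm_\tau(\sigma).$$

{\sl $(3)$ (Upper and lower variants)}
$$\tchi_R(\tau)=\max_\omega\int\chi^\omega\,dm_\tau,\qquad
\tuchi_R(\tau)=\inf_\omega\int\chi^\omega\,dm_\tau .$$
\end{theorem}

\begin{corollary}\label{cormain}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] On factor states $\eta_R=\chi$. The functions $\eta_R$ and
$\tchi_R^\omega$ are affine, and none of the quantities in Theorem \ref{main}
depends on $R$.
\item[(ii)] If $\eta_R(\tau)>-\infty$, then $\tchi_R(\tau)=\eta_R(\tau)$ if and only
if there is an $\omega$ such that $\chi^\omega=\chi$ holds $m_\tau$-almost everywhere.
\item[(iii)] The following are equivalent: $\underline\chi=\chi$ on $\cS$;
$\tuchi_R=\tchi_R=\eta_R$ on $\cS$; the sequence $N^{-2}\log Z_N(P)$ converges for
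every self-adjoint polynomial $P$.
\end{enumerate}
\end{corollary}
\begin{proof}[Proof of the corollary]
Points (i) and (ii) follow at once from the theorem, (F1) and
$\chi^\omega\leq\chi$. In (iii), the first condition implies the second by the
theorem. The second implies that $\tchi_R^\omega$, hence $\chi^\omega$, hence
$\pi^\omega_R$ by Lemma \ref{laplace}, does not depend on $\omega$. This is the third
condition. Conversely, the third condition gives $\pi_R^\omega=\pi_R$ by density of
polynomials, so $\chi^\omega=\eta_R^\omega=\eta_R=\chi$ on factor states. Since
$\underline\chi=\inf_\omega\chi^\omega$, the first condition follows with (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(f,\pi,\eta)$ stand for either $(\chi,\pi_R,\eta_R)$ or
$(\chi^\omega,\pi_R^\omega,\eta_R^\omega)$, and put
$$I(\tau)=\sup\Big\{\int f\,dm\ :\ m\text{ a probability measure on $\cS$ with
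barycenter }\tau\Big\}.$$
If $\int f\,dm>-\infty$, then $m$ is carried by factor states by (F3), so that
$m=m_\tau$. Hence $I(\tau)=\int f\,dm_\tau$.

The map $m\mapsto\int f\,dm$ is upper semi-continuous on the compact set of
probability measures, and the barycenter map is continuous and affine. So $I$ is
upper semi-continuous and concave, and clearly $I\geq f$. By the Hahn--Banach
theorem, a concave upper semi-continuous function is the infimum of its continuous
affine majorants. In particular it satisfies Jensen's inequality. It follows that
$I$ is the \emph{least} concave upper semi-continuous majorant of $f$.

The function $\eta$ is such a majorant, by Lemma \ref{laplace}, so $\eta\geq I$.
Conversely, let $\sigma\mapsto\sigma(h)$ be a continuous affine majorant of $I$. It
majorizes $f$, so $\pi(h)\leq0$ by Lemma \ref{laplace}, and $\eta(\tau)\leq\tau(h)$.
Taking the infimum gives $\eta=I$. This proves (2) and the second equality in (1).

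By (F4) we have $\tchi_R^\omega\geq I$ when $f=\chi^\omega$. On the other hand the
Gibbs inequality $\Ent_N(\mu)\leq\tau_\mu(h)+N^{-2}\log Z_N(h)$ gives
$\tchi_R^\omega\leq\eta^\omega_R$. This completes (1).

For (3), write $a_N(O)=\sup\{\Ent_N(\mu):\tau_\mu\in O\}$. Since
$\liminf_N=\inf_\omega\lim_\omega$ and infima commute,
$\tuchi_R=\inf_\omega\tchi_R^\omega$. Clearly $\tchi_R^\omega\leq\tchi_R$. Take a
decreasing basis $(O_k)$ of neighbourhoods of $\tau$ and integers $N_1<N_2<\ldots$
with $a_{N_k}(O_k)\geq\tchi_R(\tau)-1/k$. Any free ultrafilter containing
$\{N_k:k\geq1\}$ then satisfies $\tchi_R^\omega(\tau)=\tchi_R(\tau)$.
\end{proof}

From now on we drop the index $R$ from $\tchi$ and $\eta$.

\section{A separation lemma in simplices}
We recall the theorem of Edwards \cite[Theorem II.3.10]{A}.

\begin{proposition}\label{edwards}
Let $K$ be a Choquet simplex. Let $f:K\to[-\infty,\infty)$ be convex and upper
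semi-continuous, and $g:K\to(-\infty,\infty]$ be concave and lower semi-continuous,
with $f\leq g$. Then $f\leq a\leq g$ for some continuous affine function $a$.
\end{proposition}

\begin{corollary}\label{expose}
Let $f:\cS\to[-\infty,\infty)$ be affine and upper semi-continuous. Let $F$ be a
nonempty closed face on which $f$ is finite and continuous. Then there is
$h\in\mathcal A_{sa}$ such that $\sigma(h)\geq f(\sigma)$ for all $\sigma$, with
equality exactly on $F$.
\end{corollary}
\begin{proof}
The function equal to $f$ on $F$ and to $+\infty$ elsewhere is concave, because $F$
is a face, and lower semi-continuous. Proposition \ref{edwards} gives a continuous
affine $a\geq f$ which equals $f$ on $F$.

For $\sigma\notin F$ choose a continuous affine $l$ with $l\leq0$ on $F$ and
$l(\sigma)>0$. Apply the proposition to $\max(l,0)$ and to the function equal to $0$
on $F$ and to $+\infty$ elsewhere. We obtain a continuous affine $b\geq0$ which
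vanishes on $F$ but not at $\sigma$. Countably many open sets $\{b_k>0\}$ cover
$\cS\setminus F$. Choose $h$ representing $a+\sum_k2^{-k}b_k/\|b_k\|_\infty$.
\end{proof}

\section{Equilibrium states}
Following \cite{Hi}, call $\tau$ an \emph{equilibrium state} of
$h\in\mathcal A_{sa}$ if $\eta(\tau)=\tau(h)+\pi_R(h)$. Let $\mathcal P(h)$ be the set
where $\chi(\sigma)-\sigma(h)$ attains its maximum. Let $\mu_N^h$ be the matrix model
$Z_N(h)^{-1}e^{-N\operatorname{Tr}h(M)}d\Lambda_N$ on $(H_N^R)^n$.

\begin{theorem}\label{phases}
Let $n\geq2$. The following statements hold, as do their variants along $\omega$.
\begin{enumerate}
\item A state $\tau$ is an equilibrium state of $h$ if and only if
$m_\tau(\mathcal P(h))=1$.
\item A nonempty set $C\subset\cS$ equals $\mathcal P(h)$ for some $h$ if and only if
it is compact and the restriction of $\chi$ to $C$ is finite and continuous.
\end{enumerate}
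In particular every state of finite free entropy is the unique equilibrium state of
some $h$.
\end{theorem}

\begin{corollary}
Let $n\geq2$. Then $\chi^\omega(\tau)>-\infty$ if and only if there is
$h\in\mathcal A_{sa}$ such that $\tau_M\to\tau$ in probability under $\mu_N^h$ as
$N\to\omega$. For any such $h$, $\lim_\omega\Ent_N(\mu_N^h)=\chi^\omega(\tau)$.
\end{corollary}
\begin{proof}[Proof of the corollary]
If $\chi^\omega(\tau)$ is finite, choose $h$ such that $\tau$ is the only maximizer of
$\chi^\omega(\sigma)-\sigma(h)$. Lemma \ref{laplace}, applied to the complement of a
neighbourhood of $\tau$, gives the convergence. Conversely, the convergence implies
$\lim_\omega\mu_N^h(\Gamma_N(O))=1$ for all $O\ni\tau$, whence
$\chi^\omega(\tau)\geq\tau(h)+\pi_R^\omega(h)$. Equality holds by Lemma \ref{laplace}.
The right hand side is finite, and it is the limit of
$\Ent_N(\mu_N^h)=\tau_{\mu_N^h}(h)+N^{-2}\log Z_N(h)$.
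\end{proof}

\begin{proof}[Proof of Theorem \ref{phases}]
For (1), integrate $\chi(\sigma)-\sigma(h)\leq\pi_R(h)$ against $m_\tau$ and use
Theorem \ref{main}.

The conditions in (2) are necessary, since $\mathcal P(h)$ is closed by
semi-continuity and $\chi(\sigma)=\sigma(h)+\pi_R(h)$ on it. Assume they hold. By (F3),
$C$ consists of factor states. The set $F=\{\tau:m_\tau(C)=1\}$ is a face, and the
barycenter map is a homeomorphism from the probability measures on $C$ onto $F$.
So $F$ is closed and, by Theorem \ref{main}, $\eta$ is finite and continuous on it.
Since $\eta$ is affine, Corollary \ref{expose} gives $h$ with
$\sigma(h)\geq\eta(\sigma)\geq\chi(\sigma)$. Both inequalities are equalities exactly
when $\sigma$ is a factor state in $F$, that is, when $\sigma\in C$. The proofs along
$\omega$ are the same.
\end{proof}

\section{Additivity of entropy and orbital free entropy}
In this section the variables are divided into $J\geq2$ nonempty tuples
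$\bX_1,\ldots,\bX_J$ with union $\bX$. The marginals of a state $\sigma$ are denoted by
$\sigma_1,\ldots,\sigma_J$.

\subsection{Freeness over the center}
\begin{theorem}
Assume $\tchi^\omega(\tau)>-\infty$, and let $\mathcal Z$ be the center of $W^*(\bX)$.
Then $\tchi^\omega(\tau)=\sum_j\tchi^\omega(\tau_j)$ if and only if the $\bX_j$ are free
with amalgamation over $\mathcal Z$ and each $\bX_j$ which is a single variable is
independent of $\mathcal Z$. The ``only if'' part also holds for $\tchi$.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, subadditivity, and Jensen's inequality with (F4),
$$\tchi^\omega(\tau)=\int\chi^\omega(\sigma)\,dm_\tau
\leq\sum_j\int\chi^\omega(\sigma_j)\,dm_\tau\leq\sum_j\tchi^\omega(\tau_j),$$
and all the integrals are finite. By (F5), the first inequality is an equality if
and only if almost every $\sigma$ is the free product of its marginals. In view of
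the description of the center-valued trace in section 2, this is freeness over
$\mathcal Z$.

The second inequality holds term by term. If $\bX_j$ has at least two elements,
almost every $\sigma_j$ is a factor state by (F3). The law of $\sigma_j$ is then
$m_{\tau_j}$, and Theorem \ref{main} gives equality. If $\bX_j$ is a single variable,
strict concavity shows that equality holds if and only if $\sigma_j=\tau_j$ almost
everywhere. This is independence from $\mathcal Z$.

For the last assertion choose $\omega$ with $\tchi^\omega(\tau)=\tchi(\tau)$. Then
$\sum_j\tchi(\tau_j)=\tchi^\omega(\tau)\leq\sum_j\tchi^\omega(\tau_j)\leq\sum_j\tchi(\tau_j)$,
and the first part applies.
\end{proof}

\subsection{The defect in the sum formula}
The group $U(N)^J$ acts on $H_N^n$ by conjugating each tuple separately. Let
$\gamma_N(M,O)$ be the Haar measure of the set of group elements which send $M$ into
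$\Gamma_N(O)$. We only consider states of finite entropy. These are factor states,
and on them the orbital entropies of \cite{BD} and \cite{U1} are both given by
\begin{equation}\label{orb}
\chi_{orb}(\bX_1;\ldots;\bX_J)=\sup_R\inf_O\limsup_N\frac1{N^2}\log\sup_M\gamma_N(M,O).
\end{equation}
This quantity does not increase when a tuple is enlarged, and the defect
$$\Delta(\bX_1;\ldots;\bX_J)=\chi_{orb}(\bX_1;\ldots;\bX_J)+\sum_j\chi(\bX_j)-\chi(\bX)$$
is nonnegative; see \cite[Theorem 7.3 (3), (5), (7)]{BD}. By \cite{HMU}, $\Delta=0$
when all the tuples are single variables.

\subsection{Failure of strong subadditivity}
The next example uses a semicircular pair with a block structure which cannot be
seen in its own distribution. Such hidden structures were used for other purposes in
\cite[Section 4.4]{J1} and in \cite{O,J3}. Here two different variables reveal the
same structure, so that its cost is counted twice.

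\begin{theorem}\label{ssa}
For $0<\epsilon<1$ there are a standard semicircular pair $(X_1,X_2)$, a standard
semicircular variable $Y$ and a self-adjoint $Z$ such that
$\chi(X_1,X_2,Y,Z)>-\infty$ and
$$\chi(X_1,X_2,Y,Z)+\chi(X_1,X_2)-\chi(X_1,X_2,Y)-\chi(X_1,X_2,Z)
\geq\frac12\log\frac1{180\,\epsilon}.$$
\end{theorem}

\begin{corollary}\label{defect}
Prescribe the sizes of $J\geq2$ tuples, not all equal to one. Then $\Delta$ is
unbounded on the configurations of finite joint entropy, even if every tuple is
required to be a standard semicircular family. Moreover, no function which is
nonincreasing under enlargement of the tuples can replace $\chi_{orb}$ in
{\rm(\ref{sum})} for all states of finite entropy.
\end{corollary}

We begin with a change of variables. For a self-adjoint unitary $w$ and $a,b>0$, put
$$L^w_{a,b}(X)=\frac a2(X+wXw)+\frac b2(X-wXw).$$

\begin{lemma}\label{change}
Let $T$ be self-adjoint with trivial kernel, and assume that $w=\sgn T$ has trace
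zero. For any self-adjoint $X$, any further tuple $\bY$ and any real $c$,
$$\chi(T,L^w_{a,b}(X)+cw,\bY)=\chi(T,X,\bY)+\tfrac12\log(ab).$$
\end{lemma}
\begin{proof}
For $B\in H_N$ with simple spectrum, let $w(B)$ be $1$ on the top $\lceil N/2\rceil$
eigenvectors of $B$ and $-1$ on the others. By Fubini's theorem, the map
$$(B,M,\mathbf M')\mapsto(B,L^{w(B)}_{a,b}(M)+cw(B),\mathbf M')$$
multiplies Lebesgue measure by $a^kb^{N^2-k}$, where
$k=\lceil N/2\rceil^2+\lfloor N/2\rfloor^2$. If $\tau_B\to\tau_T$ as $N\to\infty$, with
bounded norms, then $\|w(B)-g(B)\|_2\to\|w-g(T)\|_2$ for every continuous $g$, and the
limit can be made arbitrarily small with $|g|\leq1$. So the map sends sufficiently good
microstates of $(T,X,\bY)$ to microstates of the new tuple of any prescribed
precision, with a larger cutoff. This gives $\geq$. The inverse change of variables has
the same form, which gives $\leq$.
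\end{proof}

\begin{proof}[Proof of Theorem \ref{ssa}]
Let $Y,S_1,S_2,S_3$ be a standard semicircular family. Put $v=\sgn Y$,
$a=\sqrt{2-\epsilon^2}$ and
$$X_i=L^v_{a,\epsilon}(S_i)=\frac{a+\epsilon}2S_i+\frac{a-\epsilon}2vS_iv,\qquad
Z=3v+X_3 .$$
Since $v$ is a unitary of trace zero which is free from the $S_i$, the families $(S_i)$
and $(vS_iv)$ are free. Hence $X_1,X_2,X_3$ is a standard semicircular family, and
$\chi(X_1,X_2)=2\kappa$. By Lemma \ref{change},
$$\chi(X_1,X_2,Y)=3\kappa+\log(a\epsilon),\qquad
\chi(X_1,X_2,Y,Z)=4\kappa+\tfrac32\log(a\epsilon).$$

It remains to bound $\chi(X_1,X_2,Z)$. Since $\|X_3\|=2$, the operator $3v+tX_3$ has
no spectrum in $(-1,1)$ for $0\leq t\leq1$. Its sign is norm continuous in $t$, so
$w=\sgn Z$ has trace zero. The operator $Z_0=3v+\frac12(X_3+vX_3v)$ commutes with $v$,
has no spectrum in $(-1,1)$, and has sign $v$. The function $\max(-1,\min(t,1))$ is
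$1$-Lipschitz, hence contractive for $\|\cdot\|_2$. Therefore
$$\|w-v\|_2\leq\|Z-Z_0\|_2=\tfrac12\|X_3-vX_3v\|_2=\epsilon/\sqrt2 ,$$
and
$$\tfrac12\|X_i-wX_iw\|_2\leq\tfrac12\|X_i-vX_iv\|_2+2\|w-v\|_2\leq3\epsilon/\sqrt2 .$$
Thus $X_i'=L^w_{1/\sqrt2,\,1/(3\epsilon)}(X_i)$ satisfies
$\|X_i'\|_2^2\leq\frac12+\frac12$. As $\tau(Z^2)=10$, Lemma \ref{change}, subadditivity
and (F2) give
$$\chi(X_1,X_2,Z)=\chi(X_1',X_2',Z)+\log(3\sqrt2\,\epsilon)
\leq3\kappa+\tfrac12\log(180\,\epsilon^2).$$
The alternating sum in the statement is at least $\frac12\log\frac a{180\epsilon}$, and
$a\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{defect}]
The last assertion restates Theorem \ref{ssa}. For the first one, say $\bX_1$ has size
at least two. Place $X_1,X_2$ in $\bX_1$ and $Y$ in $\bX_2$, and fill the remaining
places with a standard semicircular family free from $Y,S_1,S_2,S_3$. Monotonicity and
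$\Delta(\bX_1\cup\{Z\};\bX_2;\ldots;\bX_J)\geq0$ give
$$\Delta(\bX_1;\ldots;\bX_J)\geq\chi(\bX,Z)+\chi(\bX_1)-\chi(\bX)-\chi(\bX_1,Z).$$
By Lemma \ref{change} and (F1), each added variable contributes exactly $\kappa$ to
each of the first three entropies in which it occurs. It contributes at most $\kappa$
to the last. So the lower bound of Theorem \ref{ssa} persists.
\end{proof}

\subsection{Correlated semicircular systems}
Let $0<\rho<1$, and let $\tau_\rho$ be the distribution of a semicircular family
$W=(\bX,\bY)=(X_1,\ldots,X_d,Y_1,\ldots,Y_d)$ whose covariance $\Sigma$ is given by
$$\tau(X_iX_j)=\tau(Y_iY_j)=\delta_{ij},\qquad\tau(X_iY_j)=\rho\,\delta_{ij}.$$
By (F1), formula (\ref{sum}) predicts $\chi_{orb}(\bX;\bY)=\frac d2\log(1-\rho^2)$.

\begin{theorem}\label{threshold}
{\sl $(1)$ (Above the threshold)} If $d\rho^2>1$, then
$$\chi_{orb}(\bX;\bY)>\tfrac d2\log(1-\rho^2).$$

{\sl $(2)$ (Below the threshold)} If $d\rho^2\leq1$ and $\rho\leq1/4$, then
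$$\chi_{orb}(\bX;\bY)=\tfrac d2\log(1-\rho^2).$$
In particular, for $d\geq16$, formula {\rm(\ref{sum})} holds if and only if
$d\rho^2\leq1$.
\end{theorem}

Part (2) is proved in section 9. For part (1) we use the theorem of Belinschi and
Capitaine \cite{BC} (see also \cite{CGV}): if $A,B$ are independent $d$-tuples of
independent GUE matrices and $S$ is a standard semicircular $d$-tuple, then
$\|P(A\otimes1,1\otimes B)\|\to\|P(S\otimes1,1\otimes S)\|_{\min}$ almost surely, for every
polynomial $P$. The idea of combining such a statement with concentration of measure
comes from Hayes \cite{Ha}.

\begin{proof}[Proof of Theorem \ref{threshold} (1)]
Realize $S_i=\ell_i+\ell_i^*$ on the full Fock space. For $I\in\{1,\ldots,d\}^k$, the
Wick polynomial $Q_I$ has real coefficients and satisfies
$$Q_I(S)=\sum_{j=0}^k\ell_{I_1}\cdots\ell_{I_j}\ell^*_{I_{j+1}}\cdots\ell^*_{I_k},
\qquad\tau(Q_I(\bX)Q_I(\bY)^*)=\rho^k .$$
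In $\sum_IQ_I(S)\otimes Q_I(S)$, expand the first factor. The term with a given $j$ has
the norm of a $d^j\times d^{k-j}$ matrix with entries $Q_I(S)$, each of norm at most
$k+1$. So the sum has norm at most $(k+1)^2d^{k/2}$. Since $d\rho>\sqrt d$, we can fix
$k$ with $(d\rho)^k>(k+1)^2d^{k/2}+3$.

Fix a real $\phi\in C_c^\infty(\mathbb R)$ with $\phi(t)=t$ on $[-3,3]$, and put
$$F(A,B)=\max_{U\in U(N)}\operatorname{Re}\sum_I
\tr\big(Q_I(\phi(A))\,U\,Q_I(\phi(B))^*\,U^*\big).$$
This function is invariant under $U(N)^2$. It is Lipschitz for the normalized
Hilbert--Schmidt norm, uniformly in $N$, and it is at most
$\|\sum_IQ_I(\phi(A))\otimes Q_I(\phi(\bar B))\|$. Let $q_0$ be the law of $2d$
independent GUE matrices. By the theorem just quoted, a median of $F$ under $q_0$ is
eventually less than $(d\rho)^k-2$. Gaussian concentration gives $\delta>0$ with
$q_0(F\geq(d\rho)^k-1)\leq e^{-\delta N^2}$ for large $N$.

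Take $R=3$ and a small neighbourhood $O$ of $\tau_\rho$. Then $\gamma_N(M,O)>0$ implies
$F(M)\geq(d\rho)^k-1$. By invariance of $q_0$,
$$q_0(\Gamma_N(O))=\int\gamma_N(M,O)\,dq_0(M)\leq e^{-\delta N^2}\sup_M\gamma_N(M,O).$$
On $\Gamma_N(O)$ the function $N^{-2}\log(dq_0/d\Lambda_N)$ is close to $-2d\kappa$.
Shrinking $O$, we get
$\frac d2\log(1-\rho^2)=\chi(W)-2d\kappa\leq\chi_{orb}(\bX;\bY)-\delta$.
\end{proof}

\begin{remark}
By asymptotic freeness, every sufficiently good large microstate of $\bX$ extends to
one of $W$, and likewise for $\bY$. So (\ref{sum}) also fails if each marginal entropy
is replaced by the entropy in the presence of the other tuple, in the sense of
\cite{V3}.
\end{remark}

\section{Preliminaries about vector fields and Fock space}
Throughout this section $d\rho^2<1$ and $\rho\leq1/4$. We put $s=\sqrt{1-\rho^2}$.

Let $\mathcal H$ be the Hilbert space with basis $x_1,\ldots,x_d,y_1,\ldots,y_d$ and Gram
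matrix $\Sigma$. We call these vectors \emph{letters}. The dual basis is
$x_i'=(x_i-\rho y_i)/s^2$, $y_i'=(y_i-\rho x_i)/s^2$. We identify $L^2(W^*(W))$ with the
full Fock space $\mathcal F$ of $\mathcal H$, so that polynomials correspond to tensors
of finite degree. For a letter $e$, left and right multiplication by the variable $W_e$
are $\ell(e)+\ell(e)^*$ and $r(e)+r(e)^*$, where $\ell,r$ are the left and right creation
operators.

The words form a basis in each degree, though not an orthogonal one. Let $f(w)$ be the
coefficient of the word $w$ in $f\in\mathcal F$. For a word $u$ define $f_u\in\mathcal F$
by $f_u(w)=f(wu)$. Put
$$a_if=f_{x_i},\quad b_if=f_{y_i},\quad\Pi=\sum_ir(y_i)b_i,\quad
c=\rho\sum_i(a_ib_i-b_ia_i),\quad G=\Pi+c .$$
Thus $a_i=r(x_i')^*$ and $b_i=r(y_i')^*$, while $\Pi$ keeps the words which end with some
$y_i$. The operator $c$ contracts the last two factors with
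$\rho\sum_i(x_i'\otimes y_i'-y_i'\otimes x_i')$. Hence
\begin{equation}\label{norms}
r(y_i)^*=b_i+\rho a_i,\qquad\|a_i\|=1/s,\qquad\|c\|=\sqrt{2d}\,\rho/s\leq\sqrt2/s .
\end{equation}
For a nonempty word $u$, let $\varepsilon(u)$ be $1$ if $u$ begins with some $y_i$ and $0$
otherwise. Consider the closed subspaces
\begin{gather*}
\mathcal K=\{f:Gf_u=\varepsilon(u)f_u\text{ for all nonempty }u\},\\
\mathcal B=\mathcal K\cap\ker G,\qquad\cE=\mathcal K\cap\ker(G-1).
\end{gather*}
By definition, $f\in\mathcal K$ if and only if $a_if\in\mathcal B$ and $b_if\in\cE$ for all $i$.

\begin{lemma}\label{kernel}
$\cE=\{0\}$.
\end{lemma}
\begin{proof}
Let $\cE_1=\bigoplus_ir(y_i)\cE$. Let $P$ and $P_1=\sum_ir(y_i)Pr(y_i)^*$ be the orthogonal
projections onto $\cE$ and $\cE_1$. We will show that $P=P_1$. This suffices, since it
implies by induction that the elements of $\cE$ vanish in each degree.

For $\xi\in\cE$ put $m_i=Pa_i\xi$, $n_i=P^\perp a_i\xi$, $A^2=\sum\|m_i\|^2$ and
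$B^2=\sum\|n_i\|^2$. Since $b_i\xi\in\cE$,
\begin{equation}\label{P1}
P_1\xi=\sum_ir(y_i)(b_i\xi+\rho m_i).
\end{equation}
So $P_1^\perp\xi$ is the sum of a multiple of the vacuum and of the vectors $r(x_i)n_i$
and $r(x_i-\rho y_i)m_i$. These are pairwise orthogonal, whence
\begin{equation}\label{AB}
s^2A^2+B^2\leq\|P_1^\perp\xi\|^2 .
\end{equation}
Next, $Gr(y_i)\xi=r(y_i)\xi+\rho a_i\xi$ and $Ga_i\xi=0$. Both $r(y_i)\xi$ and $a_i\xi$ lie in
$\mathcal K$, so $r(y_i)\xi+\rho a_i\xi\in\cE$. In other words
\begin{equation}\label{Pperp}
P^\perp r(y_i)\xi=-\rho P^\perp a_i\xi .
\end{equation}
For $\xi_1,\ldots,\xi_d\in\cE$, (\ref{Pperp}) and (\ref{AB}) give
$\|P^\perp\sum_ir(y_i)\xi_i\|\leq\rho\sum_i\|P_1^\perp\xi_i\|$. Therefore
\begin{equation}\label{gap}
\|P^\perp P_1\|\leq\sqrt d\,\rho\,\|P_1^\perp P\| .
\end{equation}
Suppose we know that $\|P_1^\perp P\|<1$. Then $P:\cE_1\to\cE$ and its adjoint
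$P_1:\cE\to\cE_1$ are both bounded below. So they are invertible and have the same lower
bound, which means $\|P^\perp P_1\|=\|P_1^\perp P\|$. By (\ref{gap}) both norms vanish, and
$P=P_1$.

It remains to exclude a sequence of unit vectors $\xi\in\cE$ with $P_1\xi\to0$. Along such
a sequence $b_i\xi=-\rho m_i+o(1)$ by (\ref{P1}), and $\langle\xi,\Pi\xi\rangle\to0$ because
$\Pi\xi\in\cE_1$. From $\xi=G\xi$ and (\ref{norms}) we obtain
\begin{equation}\label{one}
1+o(1)=\langle\xi,c\xi\rangle=-\rho\sum_i\langle\xi,r(y_i)^*m_i+b_in_i\rangle+o(1).
\end{equation}
We estimate this in two ways. First, $G(m_i+n_i)=0$ and $Gm_i=m_i$, so
$m_i=-\Pi n_i-cn_i$. Hence $r(y_i)^*m_i+b_in_i=-r(y_i)^*cn_i$, and (\ref{one}) gives
$$B\geq s/\sqrt2-o(1).$$
Second, $b_i=r(y_i)^*-\rho a_i$, and $\langle r(y_i)\xi,n_i\rangle=-\rho\|n_i\|^2$ by
(\ref{Pperp}). So (\ref{one}) and (\ref{AB}) give
$$1-o(1)\leq A+\rho^2B^2+\frac\rho sB\leq\frac{\sqrt{1-B^2}+\rho B}s+\rho^2 .$$
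The right hand side decreases in $B$ for $B\geq\rho$. Passing to the limit,
$$1\leq\sqrt{\frac{1+\rho^2}{2(1-\rho^2)}}+\frac\rho{\sqrt2}+\rho^2
\leq\sqrt{\frac{17}{30}}+\frac1{4\sqrt2}+\frac1{16}<0.993,$$
a contradiction.
\end{proof}

A \emph{vector field} is a family $u=(u_e)\in\mathcal F^{2d}$ indexed by the letters. A
polynomial field $z$ is \emph{trace preserving} if $\frac d{dt}\tau(Q(W+tz))|_{t=0}=0$ for
every polynomial $Q$. A field $\theta$ is \emph{tangential} if $\theta_{x_i}=0$ and
$\theta_{y_i}=\sqrt{-1}\,[H,Y_i]$ for some polynomial $H$. Let
$$v=W-\Sigma^{-1}W,\qquad\text{that is,}\qquad v_{x_i}=\rho y_i',\quad v_{y_i}=\rho x_i' .$$
This is the gradient of the trace of a quadratic polynomial, so it is orthogonal to the
trace preserving fields.

\begin{proposition}\label{decomp}
For every $\delta>0$ there are self-adjoint fields $z$ and $\theta$, respectively trace
preserving and tangential, such that $\|v-z-\theta\|<\delta$.
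\end{proposition}
\begin{proof}
Both classes of fields are vector spaces stable under adjoints. So it suffices to show
that a field $\beta$ orthogonal to both is orthogonal to $v$. Put
$\Phi=\sum_ee\otimes\beta_e$, so that $\Phi(ew)=\beta_e(w)$.

For $k\geq2$ and $h_1,\ldots,h_k\in\mathcal H$, consider the field
$u_e=\langle e,h_1\rangle h_2\otimes\cdots\otimes h_k$. It satisfies
$\langle\beta,u\rangle=\langle\Phi,h_1\otimes\cdots\otimes h_k\rangle$. By Wick's formula, the
derivative along $u$ of the trace of a monomial is the following sum. One chooses $k$
letters of the monomial, written on a circle, and pairs them with $h_k,\ldots,h_1$ in
cyclic order. One then takes a noncrossing pairing inside each of the $k$ remaining arcs.
This sum is invariant under cyclic permutations of the $h_j$. So the difference of the
fields attached to a tensor and to its rotation is trace preserving, as observed by
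Voiculescu \cite{Vc}. It follows that $\Phi(w)$ is invariant under rotation of $w$.

Orthogonality to the tangential fields means $\sum_i[Y_i,\beta_{y_i}]=0$. Take the
coefficient of a nonempty word $w$ and use rotation invariance. The terms $\Phi(wy_iy_i)$
cancel, and we are left with
$$\varepsilon(w)\Phi(w)=(\Pi\Phi)(w)+\rho\sum_i\big(\Phi(wx_iy_i)-\Phi(wy_ix_i)\big).$$
Replace $w$ by $ux_jw$, where now $u$ is a nonempty word and $w$ is arbitrary. Since
$\Phi(ux_jw)=(\beta_{x_j})_u(w)$, the relation says that $\beta_{x_j}\in\mathcal K$. By
Lemma \ref{kernel}, $b_j\beta_{x_j}=0$. In particular $\Phi(x_jy_j)=\Phi(y_jx_j)=0$, and
$\langle v,\beta\rangle=\rho\sum_j(\Phi(x_jy_j)+\Phi(y_jx_j))=0$.
\end{proof}

\section{Orbital entropy below the threshold}
\subsection{Overview}
The supremum in (\ref{orb}) runs over all microstates, including very atypical ones. We
move an arbitrary random microstate towards the Gaussian model by a diffusion which
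preserves $\tau_\rho$. Proposition \ref{decomp} supplies a drift for which the orbital cost
almost does not increase. Near the Gaussian model, the cost is computed by a second moment
estimate.

On $H_N^{2d}$ we now use the scalar product $\langle M,M'\rangle=\sum_e\tr(M_eM_e')$, with
norm $|M|$, to define gradients, divergences and Brownian motion. We identify measures
with their densities, and write $\bar p$ for the average of $p$ under $U(N)^2$. Recall that
$q_0\propto e^{-N^2|M|^2/2}$, and let $q\propto e^{-N^2\langle M,\Sigma^{-1}M\rangle/2}$.

Call a sequence of random tuples $M$, or of their laws, \emph{admissible} if there are
random tuples $\hat M\in(H_N^3)^{2d}$ such that $\mathbb E|M-\hat M|^2\to0$ and
$\tau_{\hat M}\to\tau_\rho$ in probability. Here $N$ may run through a subsequence. Until
the last subsection we assume $d\rho^2<1$.

\subsection{Near the Gaussian model}
\begin{lemma}\label{near}
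If $p$ is admissible, then
$$D(p|\bar p)\geq-\tfrac d2\log(1-\rho^2)-D(p|q)-o(1).$$
\end{lemma}
\begin{proof}
By Mehler's formula, $(q/q_0)(A,B)=\sum_k\rho^kK_k(A,B)$, where $K_k$ is the kernel of the
projection onto the $k$-th Wiener chaos of $H_N^d$. Averaging replaces $K_k$ by the kernel
of the projection onto the $U(N)$-invariant part of this chaos. Its dimension $i_k$ is that
of the invariant homogeneous polynomials of degree $k$, and these are spanned by products
of traces of words. So $L=\bar q/q_0$ satisfies, uniformly in $N$,
$$\int L\,d\bar q=\int L^2dq_0=\sum_ki_k\rho^{2k}\leq\prod_{k\geq1}(1-\rho^{2k})^{-d^k}<\infty .$$
(This count is the one behind the Hagedorn transition of matrix oscillators \cite{Su}.)
We may assume $D(p|q)<\infty$. The variational formula for relative entropy, and its
convexity, give
$$D(\bar p|q_0)=D(\bar p|\bar q)+\frac1{N^2}\int\log L\,d\bar p
\leq2D(\bar p|\bar q)+\frac1{N^2}\log\int L\,d\bar q\leq2D(p|q)+o(1).$$
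On the other hand
$N^{-2}\log(q/q_0)=-\frac d2\log(1-\rho^2)+\frac12\langle M,M-\Sigma^{-1}M\rangle$, and
$\langle W,v\rangle=0$. Hence $D(p|q_0)=D(p|q)-\frac d2\log(1-\rho^2)+o(1)$. Since $q_0$ is
invariant, $D(p|\bar p)=D(p|q_0)-D(\bar p|q_0)$, and the lemma follows.
\end{proof}

\subsection{A diffusion preserving the state}
Let $z$ be a self-adjoint trace preserving field, and let $\theta$ be the tangential field of
a self-adjoint polynomial $H$. With $\phi$ as in section 7, define fields on $H_N^{2d}$ by
\begin{gather*}
W_N(M)=M,\qquad v_N(M)=M-\Sigma^{-1}M,\qquad z_N(M)=z(\phi(M)),\\
\theta_N(M)_{x_i}=0,\qquad\theta_N(M)_{y_i}=\sqrt{-1}\,[H(\phi(M)),M_{y_i}].
\end{gather*}
The Fourier representation of $\phi$ shows that $z_N$ is bounded and Lipschitz uniformly in
$N$, and that for fixed $N$ it has bounded derivatives of all orders. For admissible $M$
and $u,u'\in\{W,v,z,\theta\}$,
\begin{equation}\label{limits}
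\mathbb E\langle u_N,u_N'\rangle\to\langle u,u'\rangle,\qquad
N^{-2}\,\mathbb E\dv u_N\to\langle\Sigma^{-1}W,u\rangle .
\end{equation}
Indeed, by the same representation, $u_N$ and $N^{-2}\dv u_N$ change by $O(|M-\hat M|)$ when
$M$ is replaced by $\hat M$. At $\hat M$ the cutoff has no effect, and
$N^{-2}\dv u_N=\sum_e\tr\otimes\tr(\partial_eu_e)$, where the $\partial_e$ are the free
difference quotients. The second limit is then the Schwinger--Dyson equation of the
semicircular family $W$.

With $B_t$ a standard Brownian motion independent of $M_0$, let $M_t$ solve
\begin{equation}\label{sde}
dM_t=\frac{\sqrt2}N\,dB_t+\big(-\Sigma^{-1}M_t+z_N(M_t)\big)\,dt .
\end{equation}

\begin{lemma}\label{stationary}
If $M_0$ is admissible, then so is $M_t$ for every $t$.
\end{lemma}
\begin{proof}
We treat the two parts of the dynamics separately. The Ornstein--Uhlenbeck process,
obtained by omitting $z_N$, preserves admissibility. Indeed GUE matrices are asymptotically
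free from independent bounded matrices, and the covariance $\Sigma$ is stationary.

Next, as in \cite{Vc}, the equation $\dot W_t=z(W_t)$, $W_0=W$, has a local analytic solution
in $C^*(W)$. Each derivative of $\tau(Q(W_t))$ at $0$ is the first derivative along $z$ of
the trace of another polynomial, so it vanishes. Thus $W_t$ keeps the distribution
$\tau_\rho$. Its components keep the norm $2$, so the solution is global and is not affected
by the cutoff $\phi$. The Euler scheme for $z\circ\phi$ converges in $2$-norm, in $W^*(W)$ and
uniformly in $N$ on matrices. Each of its steps preserves convergence in distribution of
bounded tuples. Hence the flow of $z_N$ preserves admissibility.

Finally, alternate the two dynamics on time intervals of length $t/k$. The drifts are
Lipschitz uniformly in $N$, and the noise satisfies $\mathbb E|\frac{\sqrt2}NB_t|^2=4dt$. By
Gronwall's lemma the result converges to $M_t$ in mean square as $k\to\infty$, uniformly in
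$N$. Admissibility passes to such limits, since one can always take for $\hat M$ the
truncation of $M$ to $[-3,3]$, which is $1$-Lipschitz in $M$.
\end{proof}

\begin{lemma}\label{monotone}
Let $p_t$ be the law of $M_t$. Assume that $p_0$ is admissible, is the convolution of a
compactly supported measure with a nondegenerate Gaussian, and satisfies $D(p_0|q)\leq C$.
Then for every $T>0$,
\begin{align*}
D(p_T|q)&\leq Ce^{-T}+o(1),\\
D(p_T|\bar p_T)&\leq D(p_0|\bar p_0)+\tfrac T4\|v-z-\theta\|^2+o(1).
\end{align*}
\end{lemma}
\begin{proof}
For fixed $N$ the drift is linear up to a bounded function with bounded derivatives. So
$p_t$, and hence $\bar p_t$, is a Schwartz function bounded below by a Gaussian, locally
uniformly in $t$. This justifies the differentiations and integrations by parts below.
Write $p=p_t$ and $\xi_p=N^{-2}\nabla\log p$. Then $\xi_q=-\Sigma^{-1}M$ and
$$\partial_tp=-\dv(pV),\qquad V=\xi_q+z_N-\xi_p .$$

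First,
$$\frac d{dt}D(p|q)=\int\langle\xi_p-\xi_q,V\rangle\,dp
=-\int|\xi_p-\xi_q|^2dp+\int\Big(\langle\Sigma^{-1}M,z_N\rangle-\frac{\dv z_N}{N^2}\Big)dp .$$
Since $\Sigma\leq2$, the Gaussian logarithmic Sobolev inequality bounds the first term on the
right by $-D(p|q)$. The second term tends to $0$ for each $t$, by (\ref{limits}) and
Lemma \ref{stationary}. It is bounded uniformly in $N$ and $t\leq T$, as is
$\mathbb E|M_t|^2$. Integration gives the first assertion.

Second, put $g=\xi_p-\xi_{\bar p}$. Invariant functions have the same integral under $p$ and
$\bar p$. In particular $\int\partial_t\log\bar p\,dp=0$, so
$$\frac d{dt}D(p|\bar p)=\int\langle g,V\rangle\,dp .$$
If a field $u$ is equivariant under $U(N)^2$, averaging over the group gives
$$\int\langle\xi_p,u\rangle\,dp=\int\langle\xi_{\bar p},u\rangle\,d\bar p
=\int\langle\xi_{\bar p},u\rangle\,dp,$$
so $\int\langle g,u\rangle\,dp=0$. We have $V=v_N+z_N-g-(M+\xi_{\bar p})$, and the last field is
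equivariant. Moreover $\theta_N$ is tangent to the orbits, so
$\langle\xi_{\bar p},\theta_N\rangle=0$ and
$\int\langle g,\theta_N\rangle\,dp=-N^{-2}\int\dv\theta_N\,dp$. Therefore
\begin{align*}
\frac d{dt}D(p|\bar p)
&=\int\Big(\langle g,v_N+z_N+\theta_N-g\rangle+\frac{\dv\theta_N}{N^2}\Big)dp\\
&\leq\int\Big(\frac14|v_N+z_N+\theta_N|^2+\frac{\dv\theta_N}{N^2}\Big)dp .
\end{align*}
Since $\langle W,\theta\rangle=0$ and $\langle v,z\rangle=0$, we have
$\langle\Sigma^{-1}W,\theta\rangle=-\langle v,z+\theta\rangle$. By (\ref{limits}) and
Lemma \ref{stationary}, the last integral converges, boundedly in $t\leq T$, to
$$\tfrac14\|v+z+\theta\|^2-\langle v,z+\theta\rangle=\tfrac14\|v-z-\theta\|^2 .$$
Integration gives the second assertion.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{threshold} (2)]
The inequality $\geq$ is $\Delta\geq0$. For the converse, fix $R$ and let $-\lambda$ be the
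corresponding term of the supremum in (\ref{orb}), which we may assume finite. Along a
subsequence choose tuples $M^N$ and neighbourhoods $O_N$ shrinking to $\tau_\rho$ with
$N^{-2}\log\gamma_N(M^N,O_N)\geq-\lambda-o(1)$. Let $\mu$ be the invariant probability measure
on the orbit of $M^N$, conditioned on $\Gamma_N(O_N)$. It is admissible, and
$$D(\mu|\bar\mu)=-N^{-2}\log\gamma_N(M^N,O_N)\leq\lambda+o(1).$$

Fix $0<\alpha<1$. Let $p_0$ be the law of $\sqrt\alpha M+\sqrt{1-\alpha}\,M'$, where $M$ and $M'$
are independent with laws $\mu$ and $q_0$. This Markov kernel commutes with the action of
$U(N)^2$, so $D(p_0|\bar p_0)\leq\lambda+o(1)$. The sequence $p_0$ is admissible for the
correlation $\alpha\rho$, which satisfies $d(\alpha\rho)^2<1$. We now use the preceding results
with this correlation. By convexity of relative entropy and its explicit value for two
Gaussians, $D(p_0|q)\leq C$ for a constant $C$ independent of $N$.

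Given $T,\delta>0$, choose $z,\theta$ by Proposition \ref{decomp} and run (\ref{sde}).
Lemmas \ref{near}, \ref{stationary} and \ref{monotone} give
$$\lambda\geq-\tfrac d2\log(1-\alpha^2\rho^2)-Ce^{-T}-T\delta^2/4 .$$
Let $\delta\to0$, then $T\to\infty$, then $\alpha\to1$. We obtain
$-\lambda\leq\frac d2\log(1-\rho^2)$ for every $R$.
\end{proof}

\begin{thebibliography}{HMU}
\bibitem[A]{A} E. M. Alfsen, \emph{Compact convex sets and boundary integrals}, Springer, 1971.
\bibitem[BC]{BC} S. Belinschi and M. Capitaine, \emph{Strong convergence of tensor products of
independent G.U.E. matrices}, arXiv:2205.07695.
\bibitem[BD]{BD} P. Biane and Y. Dabrowski, \emph{Concavification of free entropy}, Adv. Math.
\textbf{234} (2013), 667--696; arXiv:1201.0716.
\bibitem[CGV]{CGV} C.-F. Chen, J. Garza-Vargas and R. van Handel, \emph{A new approach to strong
convergence II. The classical ensembles}, arXiv:2412.00593.
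\bibitem[CP]{CP} J. Cuntz and G. K. Pedersen, \emph{Equivalence and traces on $C^*$-algebras},
J. Funct. Anal. \textbf{33} (1979), 135--164.
\bibitem[Ha]{Ha} B. Hayes, \emph{A random matrix approach to the Peterson--Thom conjecture},
Indiana Univ. Math. J. \textbf{71} (2022), 1243--1297.
\bibitem[Hi]{Hi} F. Hiai, \emph{Free analog of pressure and its Legendre transform}, Comm. Math.
Phys. \textbf{255} (2005), 229--252.
\bibitem[HMU]{HMU} F. Hiai, T. Miyamoto and Y. Ueda, \emph{Orbital approach to microstate free
entropy}, Internat. J. Math. \textbf{20} (2009), 227--273.
\bibitem[HU]{HU} F. Hiai and Y. Ueda, \emph{Orbital free pressure and its Legendre transform},
Comm. Math. Phys. \textbf{334} (2015), 275--300.
\bibitem[IP]{IP} R. B. Israel and R. R. Phelps, \emph{Some convexity questions arising in
statistical mechanics}, Math. Scand. \textbf{54} (1984), 133--156.
\bibitem[J1]{J1} D. Jekel, \emph{Information geometry for types in the large-$n$ limit of random
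matrices}, 2025.
\bibitem[J2]{J2} D. Jekel, \emph{Free information geometry and the model theory of noncommutative
stochastic processes}, arXiv:2604.12212.
\bibitem[J3]{J3} D. Jekel, \emph{On counterexamples to the unification of free entropy},
arXiv:2610.27243.
\bibitem[O]{O} OpenAI, \emph{A finite-entropy separation of microstates and nonmicrostates free
entropy}, preprint, September 2026, github.com/openai/math.
\bibitem[Su]{Su} B. Sundborg, \emph{The Hagedorn transition, deconfinement and $\mathcal N=4$ SYM
theory}, Nuclear Phys. B \textbf{573} (2000), 349--363.
\bibitem[U1]{U1} Y. Ueda, \emph{Orbital free entropy, revisited}, Indiana Univ. Math. J.
\textbf{63} (2014), 551--577.
\bibitem[U2]{U2} Y. Ueda, \emph{A remark on orbital free entropy}, arXiv:1610.04118.
\bibitem[V2]{V2} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure
in free probability theory II}, Invent. Math. \textbf{118} (1994), 411--440.
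\bibitem[V3]{V3} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure
in free probability theory III: the absence of Cartan subalgebras}, Geom. Funct. Anal.
\textbf{6} (1996), 172--199.
\bibitem[Vc]{Vc} D. Voiculescu, \emph{Cyclomorphy}, Int. Math. Res. Not. (2002), no. 6, 299--332.
\end{thebibliography}

\end{document}
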